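\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\renewcommand\labelenumi{(\roman{enumi})}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\g{\mathfrak{g}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\E{\mathbb{E}}
\newcommand\Pro{\mathbb{P}}
\newcommand\Sph{\mathbb{S}}
\newcommand\calP{\mathcal{P}}
\newcommand\calQ{\mathcal{Q}}
\newcommand\calN{\mathcal{N}}
\newcommand\eu{\mathrm{e}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand\av{\operatorname{\overline{av}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
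\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dive}{div}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\renewcommand{\epsilon}{\varepsilon}

\title[Markov random walks \& Gaussian smoothing]{Equidistribution of Markov random walks on homogeneous spaces via Gaussian smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Prohaska--Sert on almost sure equidistribution of expanding Markov random walks on a homogeneous space $G/\Gamma$.
The first part deals with i.i.d.\ walks.
There we replace the measure classification of Eskin--Lindenstrauss, on which the original proof rests, by a formula for the second derivative of the entropy of a measure smoothed with Gaussian noise.
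The second part passes to Markov chains by renewal and one martingale estimate.
\end{abstract}
\maketitle

\section{Introduction}

In this introduction, $X=G/\Gamma$ is the quotient of a connected simple real Lie group by a lattice, $m_X$ is its Haar probability measure, and $\g$ is the Lie algebra of $G$.
Random elements $g_1,g_2,\dots$ of $G$ move a point $x_0\in X$ along the trajectory $x_n=g_n\dotsm g_1x_0$.
We ask whether, almost surely,
\[
\frac1n\sum_{k=0}^{n-1}\delta_{x_k}\longrightarrow m_X
\]
in the weak* topology.
Prohaska--Sert~\cite{PS} answered this under a hypothesis on the linearized walk.
The process $(g_n)_n$ is \emph{uniformly expanding on Grassmannians} if each non-zero $w=v_1\wedge\dots\wedge v_k\in\g^{\wedge k}$ with $1\le k<\dim G$ almost surely satisfies
\begin{equation}\label{exp}
\liminf_{n\to\infty}\tfrac1n\log\norm{\Ad^{\wedge k}(g_n\dotsm g_1)w}>0.
\end{equation}
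Our purpose is to give a much shorter proof of their theorems.

\subsection{I.I.D.\ Random Walks}
Suppose first that the $g_n$ are independent with law $\mu$, and let $G_\mu$ be the closed group generated by the support of $\mu$.
For compactly supported $\mu$, equidistribution was proved by Benoist--Quint~\cite{BQ1,BQ3} in the Zariski dense case, and by Simmons--Weiss~\cite{SW} for a class of measures that includes certain block triangular ones.
Both cases satisfy \eqref{exp}.

\begin{theorem}[{Prohaska--Sert~\cite[Theorem~1.3]{PS}}]\label{thm:intro1}
Let $(g_n)_n$ be i.i.d.\ and uniformly expanding on Grassmannians, with a law $\mu$ that has finite exponential moments.
If no conjugate of $\Gamma$ virtually contains $G_\mu$, then for each $x_0\in X$ the sequence $(x_n)_n$ almost surely equidistributes towards $m_X$.
\end{theorem}

The difficulty is to show that $m_X$ is the only non-atomic stationary probability measure.
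In \cite{PS}, and in the later generalization \cite{PSS}, this is deduced from the theorem of Eskin--Lindenstrauss~\cite{EL}.
That theorem is far more general, and its proof, a development of the exponential drift of \cite{BQ1}, takes about a hundred pages.
A second approach, by discretized projection theorems and multislicing, is due to B\'enard--He~\cite{BH}; see also B\'enard--Zhang~\cite{BZ}.
It gives rates of convergence, but requires Zariski density or gap and pinching conditions.

We use neither approach.
In small charts, a non-atomic stationary measure $\nu$ becomes a random vector $\xi\in\g$.
For a matrix $A$, let $F(A)$ be the entropy of $A\xi+Z$, where $Z$ is a standard Gaussian vector, and let $C$ be the covariance of $Z$ given $A\xi+Z$.
By Oseledets' theorem, $\Ad(g_n\dotsm g_1)$ behaves like $\eu^{nT}$ for a random symmetric matrix $T$.
The proof has three steps.
\begin{itemize}
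\item Expansion yields a scalar product on $\g$ for which $\E[T]=0$ and only scalar symmetric matrices commute with almost every $T$ (Proposition~\ref{prop:balanced}).
\item On average over the scale $s$, the function $t\mapsto F(\eu^{s+tT})$ has second derivative $\E\abs{TC-CT}^2$, so it is convex. Its slope at $t=0$ has mean zero, and stationarity forbids it to grow linearly. Hence $C$ is nearly a scalar $\phi$ (Proposition~\ref{prop:isotropy}).
\item Integration by parts now shows that the smoothed measure, weighted by $\phi$, is nearly invariant under all translations at that scale. The walk magnifies this to unipotent invariance (Proposition~\ref{prop:unipotent}), and Ratner's theorem applies.
\end{itemize}
Apart from textbook probability and Oseledets' theorem, we quote two results, both already used by Benoist--Quint and Simmons--Weiss: the Lyapunov function of Eskin--Margulis and Ratner's theorem.
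No result of \cite{PS} or \cite{EL} is used.

Several ideas are borrowed.
The first step is a Kempf--Ness argument~\cite{KN}.
Combining such a normalization with the heat flow is familiar from the Brascamp--Lieb inequalities~\cite{BCCT,CC}, which also play a role in \cite{BH}.
The derivatives of $F$ are known in information theory~\cite{PP}.
Averaging entropy over scales comes from Hochman--Shmerkin~\cite{HS}, and the passage from an entropy equality to local uniformity is in the spirit of Hochman's inverse theorem~\cite{Ho}.
The two-point argument for positive dimension, and the way we conclude from Ratner's theorem, follow \cite{BQ1,BH,SW,PS}.
What we believe to be new is the second step and its use in the third.

\subsection{Markov Random Walks}
The main theorem of \cite{PS} allows dependent increments.

\begin{theorem}[{Prohaska--Sert~\cite[Theorem~1.4]{PS}}]\label{thm:intro2}
Let $(g_n)_n$ be an irreducible Markov chain with finitely many states in $G$, uniformly expanding on Grassmannians.
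Assume that for each $x\in X$ the set $\{g_n\dotsm g_1x\mid n\in\N\}$ is infinite with probability one.
Then for each $x_0\in X$ the sequence $(x_n)_n$ almost surely equidistributes towards $m_X$.
\end{theorem}

We prove it in its general form \cite[Theorem~3.17]{PS}, which covers countable state spaces, disconnected groups, and joint equidistribution with the future of the chain.
This is Theorem~\ref{thm:markov} below.
As in \cite{PS}, the chain is cut at its returns to a fixed state.

\subsection*{Terminology, Notation, Conventions}
From now on, $G$ is a real Lie group with simple Lie algebra $\g$ such that the Zariski closure of $\Ad(G)$ is Zariski connected, $\Gamma$ is a lattice, and $X=G/\Gamma$.
We put $d=\dim G\ge3$ and write $gw$ for the adjoint action on $\g$ and its exterior powers.
Note that $\abs{\det\Ad g}=1$, and that $X$ has finitely many connected components.

Given a scalar product on $\g$, we write $\norm{\cdot}$ for Euclidean and operator norms and $B_r$ for the open ball of radius $r$ about $0$.
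For a matrix $M$, the Hilbert--Schmidt norm is $\abs M$ and the traceless part is $M^\circ$.
Scalars are identified with scalar matrices.
We set $N(A)=\max(\norm A,\norm{A^{-1}})$ and $N(g)=N(\Ad g)$.
A measure $\mu$ has \emph{finite exponential moments} if $\int N^\delta\dd\mu<\infty$ for some $\delta>0$.
The $L^2$-norm of a random variable is $\norm\cdot_2$, and $H$ and $h$ are Shannon and differential entropy.

The letter $K$ denotes a constant that may change between occurrences.
It depends only on $G$, $\Gamma$, $\mu$ and the stationary measure under study, and never on a chart, a scale or a number of steps.

A subgroup is virtually contained in a conjugate of $\Gamma$ exactly when it has a finite orbit in $X$.
We use the following \emph{maximum principle}.
If a finite $\mu$-stationary measure on a Hausdorff $G$-space has atoms, then its heaviest atoms form a finite $G_\mu$-invariant set.
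Indeed, the mass of $x$ is the $\mu$-average of the masses of the points $g^{-1}x$.

\section{I.I.D.\ Random Walks}\label{sec:iid}

We choose the scalar product in \S\ref{ss:matrix} and derive the consequences of recurrence in \S\ref{ss:rec}.
The Gaussian calculus of \S\ref{ss:gauss} is applied to stationary measures in \S\ref{ss:iso} and \S\ref{ss:unip}.
The section ends with Theorem~\ref{thm:iid}, which contains Theorem~\ref{thm:intro1}.

Throughout, $g_1,g_2,\dots$ are i.i.d.\ with law $\mu$, and $A_n=\Ad(g_n\dotsm g_1)$.
We assume that $\mu$ has finite exponential moments, that \eqref{exp} holds, and that $G_\mu$ acts transitively on the components of $X$.

\subsection{A Balanced Scalar Product}\label{ss:matrix}

\begin{theorem}[{Oseledets; see \cite[\S1]{Ru}}]
There are numbers $\lambda_1\le\dots\le\lambda_d$ such that, for any scalar product on $\g$, the following holds almost surely.
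The limit $T=\lim\frac1{2n}\log(A_n^*A_n)$ exists and has eigenvalues $\lambda_1,\dots,\lambda_d$, and
\[
V_i=\{v\in\g\mid\limsup\tfrac1n\log\norm{A_nv}\le\lambda_i\}
\]
is the sum of the eigenspaces of $T$ with eigenvalue at most $\lambda_i$.
\end{theorem}

We have $\tr T=0$.
With $a_i=\lambda_{i+1}-\lambda_i$, and $\pr$ denoting orthogonal projection,
\begin{equation}\label{T}
T=\lambda_d-\sum_{i<d}a_i\pr_{V_i}.
\end{equation}
The $a_i$ and $V_i$ do not depend on the scalar product, but $T$ does.
Testing on an eigenbasis of $T$ gives $\norm{A_n\eu^{-nT}}\le\eu^{o(n)}$.
This matrix has determinant $\pm1$, so
\begin{equation}\label{track}
\tfrac1n\log N(A_n\eu^{-nT})\longrightarrow0\quad\text{almost surely and in }L^1.
\end{equation}
Convergence in $L^1$ holds because $\frac1n\log N(A_n)\le\frac1n\sum_{i\le n}\log N(g_i)$ is uniformly integrable.

\begin{proposition}\label{prop:balanced}
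There are a scalar product on $\g$ and a constant $c_0>0$ such that $\E[T]=0$ and $\E\abs{TM-MT}^2\ge c_0\abs{M^\circ}^2$ for all symmetric matrices $M$.
\end{proposition}

\begin{proof}
Start with any scalar product, and let $w_U$ denote the wedge product of a basis of a subspace $U$.
Let $S$ be symmetric and traceless with eigenvalues $s_1\le\dots\le s_d$, and let $W_j$ be the span of the first $j$ vectors of a corresponding eigenbasis.
A basis of $U$ in echelon form shows that
\[
\gamma_S(U)\coloneqq\lim_{t\to\infty}\tfrac1t\log\norm{\eu^{tS}w_U}=\sum_{j=1}^ds_j\bigl(\dim(U\cap W_j)-\dim(U\cap W_{j-1})\bigr).
\]
Summing by parts and using $\tr S=0$, we get
\[
\gamma_S(U)=\sum_{j<d}(s_{j+1}-s_j)\Bigl(\frac{\dim U\dim W_j}{d}-\dim(U\cap W_j)\Bigr).
\]
The bracket is symmetric in the two subspaces.
Applying the formula to both $S$ and $T$ therefore gives
\begin{equation}\label{recip}
\sum_{i<d}a_i\gamma_S(V_i)=\sum_{j<d}(s_{j+1}-s_j)\gamma_T(W_j).
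\end{equation}
By \eqref{track}, $\gamma_T(W)$ is the growth rate of $\norm{A_nw_W}$.
So \eqref{exp} says that $\gamma_T(W)>0$ almost surely for each fixed subspace $0\ne W\ne\g$.
Thus \eqref{recip} has positive mean whenever $S\neq0$.

Consider the continuous function
\[
\Theta(B)=\E\sum_{i<d}a_i\log\frac{\norm{Bw_{V_i}}}{\norm{w_{V_i}}},\qquad B\in\SL(\g).
\]
It is invariant under left multiplication by rotations.
For $S\ne0$, the function $t\mapsto\Theta(\eu^{tS})$ is convex and vanishes at $0$.
Its asymptotic slope is the mean of \eqref{recip}, so it is positive for some $t>0$.
Positivity persists for nearby $S$ and for all larger $t$.
By compactness of $\{\abs S=1\}$, we have $\Theta>0=\Theta(1)$ outside a compact set.
Hence $\Theta$ attains its minimum at some $B_0$.

Pass to the norm $\norm{B_0\,\cdot\,}$.
The new function is $\Theta(B_0B)-\Theta(B_0)$, which is minimal at $B=1$.
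The derivative of $\log\norm{\eu^{tS}w_U}$ at $t=0$ is $\tr(S\pr_U)$.
So \eqref{T} gives $\tr(S\,\E[T])=0$ for all traceless symmetric $S$, that is, $\E[T]=0$.

Suppose that a non-scalar symmetric $M$ commutes with $T$ almost surely.
An eigenspace $W$ of $M$ is then $T$-invariant, so $\gamma_T(W)=\tr(T\pr_W)$ has mean zero, a contradiction.
The quadratic form $\E\abs{TM-MT}^2$ is thus positive definite on traceless symmetric matrices.
\end{proof}

We fix this scalar product and an orthonormal basis.
After multiplying the scalar product by a large constant, the Baker--Campbell--Hausdorff formula gives, for $r\le1$ and $v,v'\in B_r$,
\begin{equation}\label{BCH}
\exp(v')\exp(-v)=\exp(w)\quad\text{with}\quad\norm{w-(v'-v)}\le\tfrac r2\norm{v'-v}.
\end{equation}

\subsection{Recurrence and Positive Dimension}\label{ss:rec}
The arguments in this subsection are standard.
The first one goes back to Furstenberg--Kifer~\cite{FK}.

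\begin{lemma}\label{lem:contract}
There is $m\in\N$ such that for each small $\kappa>0$ there is $c<1$ with
\begin{equation}\label{condA}
\int\norm{gw}^{-\kappa}\dd\mu^{*m}(g)\le c\norm w^{-\kappa}
\end{equation}
for all non-zero pure wedge products $w$ of degree $1,\dots,d-1$.
\end{lemma}

\begin{proof}
The group acts by $w\mapsto gw/\norm{gw}$ on the compact set of pure wedge products of norm one and of these degrees.
Suppose that $\E\log\norm{A_{n_j}w_j}<1$ for points $w_j$ of this set and some $n_j\to\infty$.
Any limit point $\eta$ of $\frac1{n_j}\sum_{i<n_j}\mu^{*i}*\delta_{w_j}$ is stationary and satisfies $\iint\log\norm{gw}\dd\mu\dd\eta\le0$.
By Birkhoff's theorem, this integral is the mean of $\lim\frac1n\log\norm{A_nw}$, which is positive by \eqref{exp}.
This is a contradiction.
Hence there is $m$ with $\E\log\norm{A_mw}\ge1$ for all such $w$.
Now apply $\eu^{-t}\le1-t+t^2\eu^{\abs t}$ to $t=\kappa\log\norm{A_mw}$ and use the moment assumption.
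\end{proof}

\begin{theorem}[{Eskin--Margulis~\cite[\S\S2--3]{EM}}]\label{thm:EM}
If $\mu$ has finite exponential moments and satisfies the conclusion of Lemma~\textup{\ref{lem:contract}}, then there are $m\in\N$, $c<1$, $b>0$ and a proper continuous function $u\colon X\to[1,\infty)$ with $\int u(gx)\dd\mu^{*m}(g)\le cu(x)+b$ for all $x\in X$.
\end{theorem}

The hypothesis in \cite{EM}, called condition (A), is \eqref{condA} along the orbits of finitely many vectors whose lines have prescribed maximal parabolic subgroups as stabilizers.
Volume elements of the Lie algebras of these subgroups are such vectors.
The construction there is for algebraic groups.
One applies it to the Zariski closure $\mathcal G$ of $\Ad(G)$, which is non-compact by \eqref{exp}, and pulls $u$ back along $X\to\mathcal G/\Ad(\Gamma)$.
Here $\Ad(\Gamma)$ is a lattice and the map is proper by \cite[Lemma~6.1]{BQrec}.

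Passing to a common multiple, we use the same $m$ in both statements and write $P$ for the averaging operator of $\mu^{*m}$.
After enlarging $b$ we have
\begin{equation}\label{lyap}
P^nu\le c^nu+b\qquad(n\ge0).
\end{equation}
Let $\rho(x)$ be the largest $r\le1$ for which $v\mapsto\exp(v)x$ is injective on $B_r$.
Then $\rho(gx)\ge\rho(x)/N(g)$ for all $g$ and $x$, so $\rho$ is positive and continuous.

\begin{lemma}\label{lem:dim}
Let $\nu$ be a non-atomic stationary probability measure.
There is $\kappa>0$ with the following properties.
\begin{enumerate}
\item $\int\rho^{-\kappa}\dd\nu<\infty$.
\item Let $\calP$ be a countable Borel partition of $X$ such that $y\in\exp(\overline{B_\delta})x$ whenever $x$ and $y$ share a cell. Then its $\nu$-entropy satisfies $H(\calP)\ge\kappa\log(1/\delta)-K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Stationarity and \eqref{lyap} give $\int\min(u,R)\dd\nu\le\int\min(c^nu+b,R)\dd\nu$.
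Letting $n\to\infty$ and then $R\to\infty$ yields $\int u\dd\nu\le b$.
Given $x$, take the least $n\ge1$ with $c^nu(x)\le1$.
By Markov's inequality for $\mu^{*mn}$, some $g$ satisfies both $u(gx)\le3(1+b)$ and $\log N(g)\le Kn$.
Then $gx$ lies in a fixed compact set, so $\rho(x)^{-1}\le N(g)\rho(gx)^{-1}\le Ku(x)^K$.
This proves (i) for all small $\kappa$.

(ii) Put $u_2(x,y)=\sup\{\norm v^{-\kappa}\mid y=\exp(v)x\}$, with $\sup\emptyset=0$.
This is finite for $x\ne y$.
At most one solution $v$ lies in $B_{\rho(x)}$, and the solutions for $(gx,gy)$ are the vectors $gv$.
So \eqref{condA} gives, for the diagonal action and some $c<1$,
\[
Pu_2(x,y)\le c\,u_2(x,y)+K\rho(x)^{-\kappa}.
\]
By iteration, (i) and stationarity, $P^nu_2(x,y)\le c^nu_2(x,y)+f_n(x)$ with $f_n\ge0$ and $\int f_n\dd\nu\le K$.
Two points in one cell have $u_2\ge\delta^{-\kappa}$.
Hence the inequalities of Jensen and Markov give
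\[
\sum_{R\in\calP}\nu(R)^2\le\int\sum_{R\in\calP}g_*\nu(R)^2\dd\mu^{*mn}(g)\le\iint\min(1,\delta^\kappa c^nu_2)\dd\nu\dd\nu+K\delta^\kappa.
\]
The diagonal is $\nu\otimes\nu$-null, so the last integral tends to $0$ as $n\to\infty$.
Finally, $H(\calP)\ge-\log\sum_R\nu(R)^2$.
\end{proof}

\subsection{Gaussian Smoothing}\label{ss:gauss}
This subsection involves no dynamics, and its constants depend only on $d$.
Let $Q$ be a discrete random variable, $\xi$ a bounded random vector in $\g\cong\R^d$, and $Z$ a standard Gaussian vector independent of both.
For $A\in\GL(\g)$, let $p$ be the density of $Y=A\xi+Z$ given $Q$, and set
\[
F(A)=h(Y\mid Q)-h(Z),\qquad\sigma=\nabla\log p,\qquad C=1+\nabla^2\log p,\qquad\phi=\tfrac1d\tr C.
\]
Inside expectations, functions of $(Q,y)$ are evaluated at $(Q,Y)$.

Let $p_0$ be the density of $Z$.
For every multi-index $\mathbf k$, the value of $\partial^{\mathbf k}p/p$ at $Y$ is the conditional mean of $(\partial^{\mathbf k}p_0/p_0)(Z)$ given $(Q,Y)$.
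This has two consequences.
First, by Jensen's inequality, each derivative of $\log p$ of positive order has all its moments bounded independently of $Q$, $\xi$ and $A$.
We fix a bound $K_0$ for $\norm\phi_2$.
Second, $C=\Cov(Z\mid Q,Y)$, so
\begin{equation}\label{Cbounds}
C\ge0,\qquad\E[C]\le1,\qquad\phi\ge0,\qquad\E[\phi]\le1.
\end{equation}
As $\xi$ is bounded, $p$ has Gaussian decay and the derivatives of $\log p$ grow at most polynomially.
This justifies the differentiations under the integral below.
It also gives the integration by parts formula $\E[\nabla f]=-\E[f\sigma]$ whenever $f$ and $\nabla f$ grow at most exponentially.

\begin{lemma}[cf.\ \cite{PP}]\label{lem:deriv}
Let $S=\diag(s_1,\dots,s_d)$ in any orthonormal basis.
The function $F(\eu^S)$ is smooth, its third derivatives are bounded by $K$, and
\[
\frac{\partial F}{\partial s_i}=\E[C_{ii}],\qquad\frac{\partial^2F}{\partial s_i\partial s_j}=2\,\E[\delta_{ij}C_{ii}-C_{ij}^2],
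\]
where $C$ is formed with $A=\eu^S$.
\end{lemma}

\begin{proof}
Replacing $\xi$ by $\eu^S\xi$, we may work at $S=0$.
Put $\tau_i=\eu^{-2s_i}$.
Let $\eu^\ell$ be the conditional density of $\xi+\eu^{-S}Z$ and $\mathcal H(\tau)=-\E[\ell]$ its entropy.
Then $F(\eu^S)=\mathcal H(\tau)+\sum_is_i-h(Z)$.
Write spatial derivatives as subscripts.
The heat equation gives
\begin{equation}\label{heat}
\partial_{\tau_j}\ell=\tfrac12(\ell_{jj}+\ell_j^2),\qquad\partial_{\tau_j}\E[f]=\E[\partial_{\tau_j}f+\tfrac12f_{jj}],
\end{equation}
and integration by parts reads $\E[f_j+\ell_jf]=0$.
Hence $\partial_{\tau_i}\mathcal H=-\frac12\E[\ell_{ii}]$, and
\[
\partial_{\tau_j}\partial_{\tau_i}\mathcal H=-\tfrac12\E[\ell_{iijj}+\ell_j\ell_{iij}+\ell_{ij}^2]=-\tfrac12\E[\ell_{ij}^2].
\]
At $S=0$ we have $\ell_{ij}=C_{ij}-\delta_{ij}$, and the chain rule gives both formulas.
By \eqref{heat}, every further derivative is the mean of a fixed polynomial in spatial derivatives of $\ell$ of positive order.
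It is therefore bounded at $S=0$.
\end{proof}

Next we compare $F$ with Shannon entropy.
Integer parts are taken coordinatewise.

\begin{lemma}\label{lem:compare}
For $A,B\in\GL(\g)$ the following hold.
\begin{enumerate}
\item $\abs{F(BA)-F(A)}\le d\log N(B)$.
\item $H(\lfloor A\xi\rfloor\mid Q)\le F(A)+K$.
\item Let $R$ be a discrete function of $(Q,\xi)$ such that, given $(Q,R)$, the vector $A\xi$ lies in a set of diameter at most $D$. Then $F(A)\le H(R\mid Q)+d\log(1+D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Orthogonal $B$ do not change $F$.
For positive diagonal $B$, apply Lemma~\ref{lem:deriv} to $A\xi$ and use $0\le\E[C_{ii}]\le1$.
The singular value decomposition gives the general case.

(ii) Since $F(A)$ is the mutual information of $\xi$ and $Y$ given $Q$, the left side is at most $F(A)+H(\lfloor Y\rfloor-\lfloor A\xi\rfloor)$.
The last term is the entropy of an integer vector of norm at most $\norm Z+\sqrt d$, so it is bounded.

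(iii) We have $h(Y\mid Q)\le H(R\mid Q)+h(Y\mid Q,R)$.
Given $(Q,R)$, the covariance of $Y$ is at most $1+D^2$, and Gaussians maximize entropy for given covariance.
\end{proof}

The last lemma shows that the weighted density $\phi p$ is nearly translation invariant when the \emph{defect}
\[
\Delta=\E\bigl[\abs{C^\circ}^2+\phi\norm\sigma^2\bigr]
\]
is small.

\begin{lemma}\label{lem:defect}
\leavevmode
\begin{enumerate}
\item $\Delta\le\E[\tr C-\tr C^2]+K\norm{C^\circ}_2$.
\item Let $\psi(Q,y)$ be bounded and smooth in $y$, with gradient of at most exponential growth. For every unit vector $v_0$,
\[
\abs{\E[\phi\,\partial_{v_0}\psi]}\le K\Delta^{1/2}\bigl(\norm\psi_\infty+\norm{\nabla\psi}_2\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $C-1$ is a Hessian, $\dive C=\nabla\tr C$.
Equivalently, $(d-1)\nabla\phi=\dive C^\circ$.
For a vector field $V$, integration by parts therefore gives
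\begin{equation}\label{codazzi}
\abs{\E\langle\nabla\phi,V\rangle}\le\norm{C^\circ}_2\,\bigl\lVert\abs{\nabla V}+\norm V\norm\sigma\bigr\rVert_2.
\end{equation}

(i) Integrating by parts and using $\dive\sigma=d(\phi-1)$, we find
\[
\E[\phi\norm\sigma^2]=d\,\E[\phi-\phi^2]-\E\langle\nabla\phi,\sigma\rangle.
\]
Moreover $d(\phi-\phi^2)=\tr C-\tr C^2+\abs{C^\circ}^2$.
Now apply \eqref{codazzi} with $V=\sigma$ and use the moment bounds, which include $\norm{C^\circ}_2\le K$.

(ii) We have $\E[\phi\,\partial_{v_0}\psi]=-\E[\psi\phi\langle\sigma,v_0\rangle]-\E\langle\nabla\phi,\psi v_0\rangle$.
The first term is at most $\norm\psi_\infty\Delta^{1/2}$ in absolute value, by Cauchy--Schwarz and \eqref{Cbounds}.
For the second, apply \eqref{codazzi} with $V=\psi v_0$.
\end{proof}

\subsection{Stationary Measures at Small Scales}\label{ss:iso}
In this subsection and the next, $\nu$ is a non-atomic stationary probability measure and $\kappa$ is given by Lemma~\ref{lem:dim}.

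\begin{definition}
Let $0<r\le\frac12$.
An \emph{$r$-atlas} consists of a countable Borel partition $\calQ$ of $X$ with $H(\calQ)<\infty$, base points $x_Q\in X$, and a Borel map $\xi\colon X\to\g$, such that
\[
x=\exp(\xi(x))x_Q\quad\text{and}\quad\norm{\xi(x)}<\tfrac r2\inf\nolimits_Q\rho\qquad(x\in Q\in\calQ).
\]
\end{definition}

An $r$-atlas exists for every $r$.
Indeed, let $X_j=\{2^{-j-1}<\rho\le2^{-j}\}$ and $\delta=2^{-j}r/12$.
Take a maximal family of disjoint sets $\exp(B_\delta)y$ with $y\in X_j$.
Since $X$ has finite volume, the family has at most $K\delta^{-d}$ members.
By \eqref{BCH}, the sets $\exp(B_{3\delta})y$ cover $X_j$.
Intersect them with $X_j$ and make them disjoint.
The resulting partition has finite entropy because $\nu(X_j)\le K2^{-\kappa j}$ by Lemma~\ref{lem:dim}(i).

Given an atlas, we apply \S\ref{ss:gauss} to the cell $Q$ and the coordinate $\xi=\xi(x)$ of a point $x$ with law $\nu$.
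The pair $(x,Z)$ is taken independent of the walk.

\begin{lemma}\label{lem:stat}
\leavevmode
\begin{enumerate}
\item For every atlas, $F(\eu^s)\ge\kappa s-H(\calQ)-K$ for $s\ge0$.
\item Fix $n$. If $r$ is small enough, then every $r$-atlas satisfies
\[
\E[F(\eu^sA_n)]\le F(\eu^s)+K\quad\text{for all sufficiently large }s.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:compare}(i), it is enough to treat $\eu^s=2^k$ with $k\in\N$.
Let $\calP_k$ be the partition of $X$ according to the value of $(Q,\lfloor2^k\xi\rfloor)$.
These partitions increase to the Borel $\sigma$-algebra, and Lemma~\ref{lem:compare}(ii) gives
\begin{equation}\label{HP}
H(\calP_k)\le H(\calQ)+F(2^k)+K.
\end{equation}
By \eqref{BCH}, two points of one cell of $\calP_k$ differ by $\exp(v)$ with $\norm v\le K2^{-k}$.
So (i) follows from Lemma~\ref{lem:dim}(ii).

For (ii), fix $g\in G$.
Let $x,x'\in Q$ lie in the same cell of $g^{-1}\calP_k$.
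Then $x'=\exp(v)x$ for some $v$ with $\norm{gv}\le K2^{-k}$.
Put $\zeta=\xi(x')-\xi(x)$, so that $\norm\zeta<r\rho(x)$.
By \eqref{BCH} we also have $x'=\exp(w)x$, where $\norm w<\rho(x)$ and $\norm{\zeta-w}\le r\norm w$.
If $v=w$, then $\norm{\zeta-v}\le r\norm v$.
Otherwise $\norm v\ge\rho(x)$, and so $\norm\zeta\le r\norm v$.
In both cases
\[
\norm{g\zeta}\le\norm{gv}+rN(g)\norm v\le K2^{-k}\bigl(1+rN(g)^2\bigr).
\]
Lemma~\ref{lem:compare}(iii) now gives
\[
F(2^k\Ad g)\le H(g^{-1}\calP_k\mid\calQ)+d\log\bigl(1+rN(g)^2\bigr)+K.
\]
We integrate this against $\mu^{*n}$.
For small $r$ the logarithm contributes at most $1$.
For the first term, write
\[
H(g^{-1}\calP_k\mid\calQ)=H(g^{-1}\calP_k)-H(\calQ)+H(\calQ\mid g^{-1}\calP_k).
\]
By stationarity and concavity of entropy, the mean of $H(g^{-1}\calP_k)$ is at most $H(\calP_k)$.
The last term is bounded by $H(\calQ)$ and decreases to $0$ as $k\to\infty$.
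Together with \eqref{HP}, this proves (ii).
\end{proof}

A subscript $s$ on $C$, $\phi$ or $\Delta$ means that $A=\eu^s$.
For a bounded function $f$ of the scale, put $\av f=\limsup_{L\to\infty}\frac1L\int_0^Lf(s)\dd s$.
Set $\alpha=\kappa/(2d)$.
The next proposition is the heart of the proof.

\begin{proposition}\label{prop:isotropy}
\leavevmode
\begin{enumerate}
\item For every atlas, the set $\{s\ge0\mid\E[\phi_s]\ge\alpha\}$ has lower density at least $\alpha$.
\item For every $\epsilon>0$ there is an $r$-atlas with $r\le\epsilon$ and $\av\Delta_s\le\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{lem:deriv}, the derivative of $F(\eu^s)$ is $d\,\E[\phi_s]$.
By Lemma~\ref{lem:stat}(i), the average of $\E[\phi_s]$ over $[0,L]$ is thus at least $2\alpha-o(1)$.
Since $\E[\phi_s]\le1$, the claim follows.

(ii) For now, fix a value of $T$ and work in an orthonormal eigenbasis of it.
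With $C$ formed at $A=\eu^{s+tT}$, put
\[
f(s,t)=F(\eu^{s+tT}),\qquad\beta(s,t)=\sum_i\lambda_i^2\,\E[C_{ii}],\qquad q(s,t)=\E\abs{TC-CT}^2.
\]
Lemma~\ref{lem:deriv} gives $\partial_tf=\E\tr(TC)$ and
\begin{equation}\label{key}
\partial_t^2f-\partial_s\beta=2\sum_{i,j}(\lambda_i^2-\lambda_i\lambda_j)\E[C_{ij}^2]=\sum_{i,j}(\lambda_i-\lambda_j)^2\E[C_{ij}^2]=q.
\end{equation}
We have $0\le\beta\le K$ by \eqref{Cbounds}.
Also $\abs{\partial_tq}\le K$, because $q$ is a fixed linear combination of second derivatives of $F$.
Let $n\ge2$ and $0<\delta\le1$.
Since $q\ge0$, we get
\[
\int_0^n(n-t)q(s,t)\dd t\ge\frac n2\int_0^\delta q(s,t)\dd t\ge\frac{n\delta}2\bigl(q(s,0)-K\delta\bigr).
\]
So \eqref{key} and Taylor's formula yield
\[
f(s,n)-f(s,0)\ge n\tr(T\,\E[C_s])+\frac{n\delta}2\bigl(q(s,0)-K\delta\bigr)+\partial_s\int_0^n(n-t)\beta(s,t)\dd t.
\]
Now average over $T$ and over $s\in[0,L]$, and let $L\to\infty$.
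The first term on the right vanishes because $\E[T]=0$.
The last term is the derivative of a bounded function, so its average tends to $0$.
By Proposition~\ref{prop:balanced}, the mean of $q(s,0)$ over $T$ is at least $c_0\norm{C_s^\circ}_2^2$.
Therefore
\[
\frac{n\delta}2\bigl(c_0\av\norm{C_s^\circ}_2^2-K\delta\bigr)\le\av\bigl(\E[F(\eu^{s+nT})]-F(\eu^s)\bigr).
\]
If $r$ is small in terms of $n$, then Lemmas~\ref{lem:compare}(i) and~\ref{lem:stat}(ii) bound the right side by
\[
K+d\,\E\log N(A_n\eu^{-nT}),
\]
which is $o(n)$ by \eqref{track}.
Choosing first $\delta$, then $n$, and then $r$, we can make $\av\norm{C_s^\circ}_2^2$ as small as we like.

Finally, Lemma~\ref{lem:deriv} shows that $\E[\tr C_s-\tr C_s^2]$ is the derivative of the bounded function $\frac12\E[\tr C_s]$.
Its average over $[0,L]$ thus tends to $0$, and Lemma~\ref{lem:defect}(i) gives $\av\Delta_s\le K(\av\norm{C_s^\circ}_2^2)^{1/2}$.
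\end{proof}

\subsection{Unipotent Invariance}\label{ss:unip}
Let $\Sph$ be the unit sphere of $\g$, and $\calN\subset\Sph$ the compact set of $v$ with $\ad v$ nilpotent.
On $\Sph\times X$ we consider the flow $(v,x)\mapsto(v,\exp(tv)x)$.
We call a finite measure $\Lambda$ on $\Sph\times X$ \emph{dominated} if its projection to $X$ has a density with respect to $\nu$ of $L^2(\nu)$-norm at most $K_0$.
Equivalently, $\abs{\int f\dd\Lambda}\le K_0\norm f_{L^2(\nu)}$ for all $f\in C_c^\infty(X)$.

\begin{proposition}\label{prop:unipotent}
There is a non-zero, dominated, flow-invariant measure on $\calN\times X$.
\end{proposition}

\begin{proof}
\emph{Step 1: A stopping time.}
Let $\chi_n=\log\norm{\Ad(g_1\dotsm g_n)}$.
By Kingman's theorem, $\chi_n/n\to\lambda_d>0$ almost surely.
Hence $\tau(t)=\min\{n\mid\chi_n\ge t\}$ is finite for $t>0$, and $\tau(t)\sim t/\lambda_d$.
For $M>0$, the set of $t\in(0,L]$ with $\chi_{\tau(t)}>t+M$ has measure at most
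\[
\sum_{n\le\tau(L)}(\log N(g_n)-M)^+=\frac L{\lambda_d}\E(\log N(g_1)-M)^++o(L).
\]
Call $t$ \emph{bad} if $\Pro[\chi_{\tau(t)}>t+M]>\frac12$.
By Fatou's lemma, we can fix $M$ so that the bad $t$ have upper density at most $\alpha/3$.

\emph{Step 2: Approximating measures.}
Let $0<\epsilon\le\frac12$.
Take an $r$-atlas with $r\le\epsilon$ and $\av\Delta_s\le\alpha\epsilon^4/3$.
The scales with $\Delta_s>\epsilon^4$ then have upper density at most $\alpha/3$.
By Proposition~\ref{prop:isotropy}(i), there is $s\ge2\log(1/\epsilon)$ such that
\[
\E[\phi_s]\ge\alpha,\qquad\Delta_s\le\epsilon^4,\qquad t\coloneqq s+\log\epsilon\text{ is not bad}.
\]
Put $g=g_1\dotsm g_{\tau(t)}$ and $\theta=\eu^{-s}\norm{\Ad g}$.
Then $\theta\ge\epsilon$, and the event $\mathcal E=\{\theta\le\eu^M\epsilon\}$ has probability at least $\frac12$.
For bounded $f$, the integrals $\int f(g_1\dotsm g_nx)\dd\nu(x)$ form a bounded martingale.
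By optional stopping, $gx$ has law $\nu$.

Choose unit vectors $v_0$ and $v$, measurably in $g$, with $gv_0=\norm{\Ad g}v$.
With $Y=\eu^s\xi+Z$, let $x'=\exp(\eu^{-s}Y)x_Q$, and define a measure on $\Sph\times X$ by
\[
\int f\dd\Lambda_\epsilon=\E\bigl[\mathbf 1_{\mathcal E}\,\phi_s\,f(v,gx')\bigr].
\]
Its mass lies in $[\alpha/2,1]$, since $\mathcal E$ and $\phi_s$ are independent.

\emph{Step 3: Estimates.}
Let $f$ be the sum of a constant and a function in $C_c^\infty(\Sph\times X)$.
Define a bounded $\g$-valued function $f'$ by $\langle f'(v,z),w\rangle=\partial_a|_{a=0}f(v,\exp(aw)z)$.
Then $Df=\langle f',v\rangle$ is the derivative of $f$ along the flow.
We write $K_f$ for constants that may also depend on $f$.

Fix $g$ such that $\mathcal E$ holds, and put $\psi(Q,y)=f(v,g\exp(\eu^{-s}y)x_Q)$.
The formula for the differential of $\exp$ gives
\[
\partial_w\psi=\eu^{-s}\bigl\langle f',\Ad(g)J(\eu^{-s}y)w\bigr\rangle,\qquad J(z)=\sum_{k\ge0}\frac{(\ad z)^k}{(k+1)!}.
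\]
For $y$ on the segment from $\eu^s\xi$ to $Y$ we have $\norm{\eu^{-s}y}\le\epsilon(1+\norm Z)$.
Hence $\norm{J(\eu^{-s}y)-1}\le\epsilon W$ there, where $W=\eu^{K(1+\norm Z)}$ has all moments finite.
It follows that $\norm{\nabla\psi}\le K_f\theta W$ on this segment, and that
\begin{align}
\abs{f(v,gx')-f(v,gx)}&\le K_f\epsilon W\norm Z,\label{close}\\
\abs{Df(v,gx')-\theta^{-1}\partial_{v_0}\psi(Q,Y)}&\le K_f\epsilon W.\label{direction}
\end{align}
Lemma~\ref{lem:defect}(ii) gives $\abs{\E[\phi_s\partial_{v_0}\psi]}\le K_f\epsilon^2$ for this fixed $g$.
Using \eqref{direction} and $\theta\ge\epsilon$, and then averaging over $g$, we obtain
\begin{equation}\label{almostinv}
\Bigl|\int Df\dd\Lambda_\epsilon\Bigr|\le K_f\epsilon.
\end{equation}
If $f$ depends only on the point of $X$, then \eqref{close} and Cauchy--Schwarz give
\begin{equation}\label{almostdom}
\Bigl|\int f\dd\Lambda_\epsilon\Bigr|\le\E\bigl[\phi_s\abs{f(gx)}\bigr]+K_f\epsilon\le K_0\norm f_{L^2(\nu)}+K_f\epsilon.
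\end{equation}

\emph{Step 4: The limit.}
Apply \eqref{almostdom} to functions $0\le f\le1$ that vanish on a large compact set and equal $1$ outside a larger one.
This shows that $(\Lambda_{1/n})_n$ is tight.
Let $\Lambda$ be a limit point.
It has mass at least $\alpha/2$ and is dominated.
By \eqref{almostinv}, $\int Df\dd\Lambda=0$ for all $f\in C_c^\infty(\Sph\times X)$.
The flow preserves this class of functions, so $\Lambda$ is flow-invariant.
Lastly, $\ad v$ is conjugate to $\ad(v_0)/\norm{\Ad g}$, and $\norm{\Ad g}\ge1/\epsilon$.
Its spectral radius is thus at most $K\epsilon$, so $\Lambda$ is carried by $\calN\times X$.
\end{proof}

\subsection{Measure Classification and Equidistribution}
We use Ratner's theorem in the following form, applied to the identity component of $G$ acting on each component of $X$.

\begin{theorem}[Ratner~\cite{Ra}]
For all $(v,x)\in\calN\times X$, the closure of $\exp(\R v)x$ is the orbit $Lx$ of a closed connected subgroup $L\supset\exp(\R v)$.
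This orbit carries an $L$-invariant probability measure $\eta_{v,x}$, and $\frac1R\int_0^R\delta_{\exp(tv)x}\dd t\to\eta_{v,x}$ as $R\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:class}
Under the assumptions of this section, $m_X$ is the only non-atomic $\mu$-stationary probability measure on $X$.
\end{theorem}

\begin{proof}
Let $\nu$ be such a measure.
We first show that $m_X\ll\nu$.

The group acts on $\calN\times X$ by $g(v,x)=(gv/\norm{gv},gx)$.
A measure is flow-invariant exactly when its conditional measure over almost every $v$ is $\exp(\R v)$-invariant, and the action preserves this property.
Convolution with $\mu$ also preserves domination, because averaging by $\mu$ is a contraction of $L^2(\nu)$.
The dominated measures form a weakly compact set.
Taking a limit of Ces\`aro averages of convolutions, we may therefore assume that the measure $\Lambda$ of Proposition~\ref{prop:unipotent} is stationary.

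Give $X$ the Riemannian metric for which $w\mapsto\partial_t|_{t=0}\exp(tw)x$ is an isometry $\g\to T_xX$ at each $x$.
Let $k(v,x)\ge1$ and $\vol(v,x)$ be the dimension and the volume of the orbit closure $Lx$.
The group $L$ contains a lattice and so is unimodular.
The Riemannian measure on $Lx$ is therefore $L$-invariant and equals $\vol(v,x)\eta_{v,x}$.
Both $k$ and $\vol$ are Borel functions.
Indeed, $\eta_{v,x}$ is a limit of orbit averages, and they can be read off from the decay of $\eta_{v,x}(\exp(B_t)x)$ as $t\to0$.

The function $k$ is $G$-invariant.
If $w$ is a volume element of the Lie algebra of $L$, then
\[
\vol(g(v,x))=\frac{\norm{gw}}{\norm w}\vol(v,x).
\]
So by \eqref{exp}, on the invariant set $\{k<d\}$ the function $\vol$ tends to infinity almost surely along the walk.
But by stationarity, its distribution on this set is the same at all times.
Hence $k=d$ almost everywhere for $\Lambda$.

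Thus almost every $\eta_{v,x}$ is the normalized Haar measure of a component of $X$.
By flow invariance, the projection of $\Lambda$ to $X$ equals $\int\eta_{v,x}\dd\Lambda$, a combination of these Haar measures.
The weights form a stationary measure on the finite set of components.
They are all equal, by the maximum principle and transitivity of $G_\mu$.
The projection is therefore a positive multiple of $m_X$, and domination gives $m_X\ll\nu$.

Now suppose that $\nu\ne m_X$.
The positive and negative parts of $\nu-m_X$ are non-zero, non-atomic and mutually singular.
They are stationary, since $\mu*(\nu-m_X)^\pm\ge(\nu-m_X)^\pm$ and the masses agree.
By the above, $m_X$ is absolutely continuous with respect to both, which is impossible.
\end{proof}

The deduction of equidistribution is the usual one, as in \cite[\S3]{BQ3}.

\begin{theorem}\label{thm:iid}
Assume in addition that $G_\mu$ has no finite orbit in $X$.
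Then for each $x_0\in X$, the sequence $x_n=g_n\dotsm g_1x_0$ almost surely equidistributes towards $m_X$.
\end{theorem}

\begin{proof}
We use twice that the averages of an $L^2$-bounded sequence of martingale differences tend to $0$ almost surely.

Fix $0\le i<m$, put $y_k=x_{i+km}$, and condition on $y_0$.
By \eqref{lyap}, the martingale differences $\sqrt u(y_{k+1})-P\sqrt u(y_k)$ are bounded in $L^2$.
Moreover $P\sqrt u\le\sqrt c\sqrt u+\sqrt b$.
Hence, almost surely,
\[
\limsup_{n\to\infty}\frac1n\sum_{k<n}\sqrt u(y_k)\le\frac{\sqrt b}{1-\sqrt c}.
\]
Since $u$ is proper, the empirical measures of $(x_n)_n$ are almost surely tight.

Next, consider the differences $f(x_{n+1})-\int f(gx_n)\dd\mu(g)$, for $f$ in a countable dense subset of $C_c(X)$.
They show that almost surely every limit point of the empirical measures is stationary.
By the maximum principle it has no atoms, so it equals $m_X$ by Theorem~\ref{thm:class}.
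\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:intro1}}]
For connected $G$, the conditions on the Zariski closure and on the components of $X$ hold automatically, so Theorem~\ref{thm:iid} applies.
\end{proof}

\section{Markov Random Walks}

We now transfer Theorem~\ref{thm:iid} to Markov chains.
Countable chains are treated in \S\ref{ss:renewal}, and Theorem~\ref{thm:intro2} is deduced in \S\ref{ss:finite}.

Consider an irreducible positive recurrent Markov chain on a countable set $E$, with stationary distribution $\pi$.
Let $\Pro_e$ and $\Pro_\pi$ be its laws on $\Omega=E^\N$ when started from $e\in E$ and from $\pi$, and let $\vartheta$ be the shift on $\Omega$.
Fix a map $\mathsf g\colon E\to G$ and write $g_{\omega|n}=\mathsf g(\omega_{n-1})\dotsm\mathsf g(\omega_0)$.

Fix a state $e$, and let $0=\tau_0<\tau_1<\cdots$ be the times at which the chain started from $e$ visits $e$.
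The excursions between these times are i.i.d.
Let $\mu_e$ be the law of $g_{\omega|\tau_1}$, and put $G_e=G_{\mu_e}$.
We recall the classical cycle formula
\begin{equation}\label{cycle}
\E_e\Bigl[\sum_{n<\tau_1}\mathbf 1_{\mathcal C}(\vartheta^n\omega)\Bigr]=\E_e[\tau_1]\,\Pro_\pi[\mathcal C]\qquad(\mathcal C\subset\Omega\text{ Borel}).
\end{equation}

\subsection{Renewal and Joint Equidistribution}\label{ss:renewal}
The proof below uses the renewal idea of \cite{PS} and a martingale argument like that of \cite[Proposition~5.1]{SW}, applied to the sum over a whole excursion.

\begin{theorem}\label{thm:markov}
Assume that under $\Pro_e$ the process $(\mathsf g(\omega_n))_n$ is uniformly expanding on Grassmannians, and that $\mu_e$ has finite exponential moments.
Assume also that $G_e$ acts transitively on the components of $X$ and is not virtually contained in a conjugate of $\Gamma$.
Then for each $x_0\in X$ and $\Pro_e$-almost every $\omega$, the sequence $(g_{\omega|n}x_0,\vartheta^n\omega)_n$ equidistributes towards $m_X\otimes\Pro_\pi$.
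\end{theorem}

\begin{proof}
The points $z_j=g_{\omega|\tau_j}x_0$ form an i.i.d.\ walk driven by $\mu_e$.
This walk inherits \eqref{exp}, because $\tau_j\ge j$.
By Theorem~\ref{thm:iid}, $(z_j)_j$ almost surely equidistributes towards $m_X$.

Weak convergence to a probability measure on $X\times\Omega$ can be tested on countably many functions $f(x,\omega)=f_0(x)\mathbf 1_{\mathcal C}(\omega)$, with $f_0\in C_c(X)$, $\abs{f_0}\le1$ and $\mathcal C$ a cylinder.
Fix one of them, with $\mathcal C$ depending on $\omega_0,\dots,\omega_l$.
Put
\[
\Psi(x,\omega)=\sum_{n<\tau_1}f(g_{\omega|n}x,\vartheta^n\omega),\qquad\bar\Psi(x)=\E_e[\Psi(x,\cdot)].
\]
Since $\abs\Psi\le\tau_1$, the function $\bar\Psi$ is bounded and continuous.
Invariance of $m_X$ and \eqref{cycle} give
\[
\int\bar\Psi\dd m_X=\E_e[\tau_1]\int f\dd(m_X\otimes\Pro_\pi).
\]

We claim that the averages of $D_j=\Psi(z_j,\vartheta^{\tau_j}\omega)-\bar\Psi(z_j)$ tend to $0$ almost surely.
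The variable $D_j$ is determined by the first $j+l+1$ excursions, and it has mean zero given the first $j$.
Along each residue class modulo $l+1$, the $D_j$ are therefore martingale differences.
The same is true if $\Psi$ is replaced by $\Psi\mathbf 1_{\tau_1\le R}$, and then they are bounded, so the claim holds for the truncated function.
By the law of large numbers for the excursion lengths, truncation changes the averages by at most $2\E_e[\tau_1\mathbf 1_{\tau_1>R}]+o(1)$.
Letting $R\to\infty$ proves the claim.

Consequently, almost surely,
\[
\frac1J\sum_{n<\tau_J}f(g_{\omega|n}x_0,\vartheta^n\omega)=\frac1J\sum_{j<J}\bigl(\bar\Psi(z_j)+D_j\bigr)\longrightarrow\E_e[\tau_1]\int f\dd(m_X\otimes\Pro_\pi).
\]
Since $\tau_J/J\to\E_e[\tau_1]$, this is the required convergence along the times $\tau_J$.
It extends to all times because $f$ is bounded and $\tau_{J+1}/\tau_J\to1$.
\end{proof}

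\subsection{Finite State Spaces}\label{ss:finite}
It remains to check the hypotheses of Theorem~\ref{thm:markov} for a finite chain.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:intro2}}]
Let $E\subset G$ be the state space, $\mathsf g$ the inclusion, and $\omega_n=g_{n+1}$.
Condition on $g_1=e$, for any $e$ that occurs with positive probability.
The almost sure hypotheses of the theorem persist under this conditioning.
Since $E$ is finite, $\tau_1$ has an exponential tail and $\log N(g_{\omega|\tau_1})$ is at most a constant times $\tau_1$.
So $\mu_e$ has finite exponential moments.
Also, $X$ is connected.

For each state $e'$, fix a path of positive probability from $e'$ to $e$.
Let $h_{e'}$ be the product of its states from right to left, omitting the final $e$.
Almost surely, $h_{\omega_n}g_{\omega|n}$ is a product of excursions of positive probability, so it lies in $G_e$.
For any $x\in X$, the infinite set $\{g_{\omega|n}x\mid n\in\N\}$ is thus contained in $\bigcup_{e'\in E}h_{e'}^{-1}G_ex$.
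Hence $G_e$ has no finite orbit, and Theorem~\ref{thm:markov} applies.
\end{proof}

\end{document}
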